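\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}

\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{pro}[prop]{Problem}
\newtheorem{prob}[prop]{Open Problem}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}

\title{Uncountable B-groups and infinite CI-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A group $G$ is a B-group if every primitive permutation group with a regular subgroup isomorphic to $G$ is doubly transitive. The first infinite example, a countable one, was found recently by Sutherland. We prove in ZFC that there is no B-group of cardinality $\aleph_1$, nor of any uncountable strong limit cardinality. This follows from a structure theorem for B-groups of arbitrary uncountable cardinality. Under the generalized continuum hypothesis, the theorem excludes every uncountable cardinal except the successors of singular cardinals, and shows that an infinite B-group is countable if and only if it is virtually soluble. We also prove that no infinite group is a CI-group, which answers a question of Morris.
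\end{abstract}
\noindent\textbf{Keywords}: B-groups, Primitive Groups, Cayley Graphs, Cayley Isomorphism Problem.

\noindent\textbf{MSC}: 20B07, 20B15, 05C25, 05C63.

\section{Introduction}
All graphs are simple and undirected, and $\Gamma(v)$ is the set of neighbours of the vertex $v$ in $\Gamma$. For a group $G$ and an inverse-closed set $S\subseteq G-\{1\}$, the Cayley graph $\Cay(G,S)$ has vertex set $G$, with $x$ adjacent to $y$ when the difference $x^{-1}y$ lies in $S$. Left multiplication makes $G$ a regular group of automorphisms of this graph. We write $G'$ for the derived subgroup of $G$. We work in ZFC, and use the generalized continuum hypothesis (GCH) only where we say so.

\begin{defin}
\begin{itemize}
\item A transitive permutation group is primitive if its only invariant equivalence relations are equality and the universal relation.
\item A group $G$ is a B-group if every primitive permutation group that has a regular subgroup isomorphic to $G$ is doubly transitive.
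\end{itemize}
\end{defin}
Our main subject is the following problem.
\begin{pro}\label{Bproblem}
For which infinite cardinals $\kappa$ is there a B-group of cardinality $\kappa$?
\end{pro}
The notion goes back to theorems of Burnside and Schur on cyclic groups (see Wielandt \cite{W}). Finite B-groups are plentiful: for almost all $n$, every group of order $n$ is one (Cameron, Neumann and Teague, 1982 \cite{CNT}).

The case $\kappa=\aleph_0$ was raised by Johnson in 1981--82 (see \cite{Cam}) and became Problem 13.30 of the Kourovka Notebook \cite{K}. A countably infinite group acts regularly on the random graph, and so is not a B-group, unless it is covered by a finite set and finitely many translates of sets $\{x:x^2=a\}$ with $a\neq 1$ (Cameron and Johnson, 1987 \cite{CJ}, improving a result of Higman). The countable case was settled by showing that the locally quaternion group is a B-group (Sutherland, 2026 \cite{S}). For uncountable groups we know of no earlier result, apart from product action constructions as in \cite{CJ}, which work in every cardinality.

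We show that the answer changes at the first uncountable cardinal. There is no B-group of cardinality $\kappa$ when $\kappa=\aleph_1$, more generally when $\kappa=\lambda^+$ with $\lambda^{<\lambda}=\lambda$, or when $\kappa$ is an uncountable strong limit. We do not solve Problem \ref{Bproblem} for every cardinal. Under GCH the successors of singular cardinals remain open, although we exclude all virtually soluble groups there too.

A second problem about Cayley graphs yields completely to the same lemmas. A group $G$ is a CI-group if, whenever $\Cay(G,S_1)\cong\Cay(G,S_2)$, some automorphism of $G$ maps $S_1$ onto $S_2$.
\begin{pro}[Morris, 2016 \cite{M}]\label{CIproblem}
Is there an infinite CI-group?
\end{pro}
Morris proved that such a group would be a torsion group that is not locally finite. We show that there is none.

Our starting point is Costa's solution of the infinite Oberwolfach problem \cite{Cos}. There a locally finite graph is embedded in a group by transfinite induction, one vertex at a time, in such a way that the differences created at each step are new. The main obstruction comes from large fibres of the squaring map. We use this procedure to prescribe neighbourhoods in a Cayley graph. Our graphs have degree $|G|$, so local finiteness has to be replaced by an orientation with finite out-degrees that is built along with the graph. With this device the induction can fail only if \emph{finitely} many translates of a set with few squares cover $G$, however large $G$ is.

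In section 2 we introduce these graphs and state the main proposition. In section 3 we prove it and apply it to Problem \ref{Bproblem}. In section 4 we solve Problem \ref{CIproblem}.

\section{Thin Maps}
The following notion is a form of the countable colouring number of Erd\H{o}s and Hajnal \cite{EH}.
\begin{defin}
A thin map of a graph $\Gamma$ assigns to each vertex $v$ a finite set $f(v)\subseteq\Gamma(v)$ so that, for every edge $\{v,w\}$, we have $w\in f(v)$ or $v\in f(w)$. If $\Gamma$ has $\kappa$ vertices, we call $f$ rich when every finite set of vertices equals $f(v)$ for $\kappa$ vertices $v$.
\end{defin}
A set $A$ of vertices is closed if $f(a)\subseteq A$ for all $a\in A$. It is almost closed if it is the union of a closed set and a finite set.
\begin{lem}\label{basic}
Let $\Gamma$ be a graph of uncountable order $\kappa$ with a rich thin map $f$, and let $A$ be a set of fewer than $\kappa$ vertices.
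\begin{itemize}
\item[1)] For every finite $U\subseteq A$ there is a vertex $y\notin A$ with $\Gamma(y)\cap A=U$.
\item[2)] If $A$ is almost closed, every vertex $x\notin A$ has finitely many neighbours in $A$.
\end{itemize}
\end{lem}
\begin{proof}
1) Choose $y$ with $f(y)=U$ outside $A\cup\bigcup_{a\in A}f(a)$, a set of cardinality less than $\kappa$. Then $U\subseteq\Gamma(y)$. If $a\in A$ is adjacent to $y$, then $y\notin f(a)$, so $a\in U$.

2) If $a$ is a neighbour of $x$ in a closed subset of $A$, then $x\notin f(a)$. Hence $a$ lies in the finite set $f(x)$.
\end{proof}

\begin{prop}\label{homogeneous}
Let $\Gamma$ be a graph of uncountable order $\kappa$ with a rich thin map. Then every isomorphism between finite induced subgraphs extends to an automorphism, and $\Aut(\Gamma)$ is primitive but not doubly transitive.
\end{prop}
\begin{proof}
Call an isomorphism $\sigma:A\to B$ of induced subgraphs good if $A$ and $B$ are almost closed and $|A|<\kappa$. Let $\sigma$ be good and $x\notin A$. By Lemma \ref{basic}, the set $U=\sigma(\Gamma(x)\cap A)$ is finite, and some $y\notin B$ has $\Gamma(y)\cap B=U$. Adding the pair $(x,y)$ to $\sigma$ gives a good isomorphism. In the same way we can add any vertex to the range.

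Given a vertex $v$, we can extend $\sigma$ by countably many pairs so that its domain and range become closed and contain $v$. To do so, keep a queue of requests to put a vertex in the domain or in the range. Start with the two requests for $v$ and the finitely many requests needed to have $f(A)\subseteq A$ and $f(B)\subseteq B$. Whenever a pair $(x,y)$ is added, request $f(x)$ for the domain and $f(y)$ for the range. After at most $\omega$ steps every request has been met.

Now list the vertices as $(v_\alpha)_{\alpha<\kappa}$. Starting from a finite isomorphism, apply the last paragraph to each $v_\alpha$ in turn, taking unions at limit stages. Unions of closed sets are closed, and at stage $\alpha$ the domain has at most $|\alpha|+\aleph_0<\kappa$ elements. The final union is an automorphism.

Thus $\Aut(\Gamma)$ is transitive on vertices, on ordered edges and on ordered non-edges. An invariant equivalence relation other than equality therefore contains all edges or all non-edges. By Lemma \ref{basic}(1), any two vertices have a common neighbour and a common non-neighbour. So the relation is universal, and $\Aut(\Gamma)$ is not doubly transitive.
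\end{proof}

In particular, an uncountable group is not a B-group if one of its Cayley graphs has a rich thin map. This will give the first half of our main proposition. The second half needs a different family of primitive groups.
\begin{prop}\label{main}
Let $G$ be a B-group of uncountable cardinality $\kappa$. Then:
\begin{itemize}
\item[1)] $G$ has a normal subgroup $N$ of finite index with $|N'|<\kappa$;
\item[2)] if $\lambda=\kappa$ or $\lambda^+=\kappa$, no subgroup of $G$ is a direct sum of $\lambda$ nontrivial cyclic groups.
\end{itemize}
\end{prop}

\section{Proof of Proposition \ref{main}}
For a subset $W$ of a group $G$ we put $\sqrt W=\{x\in G: x^2\in W\}$.
\begin{defin}
An infinite group $G$ is square-covered if $G=U\sqrt W$ for some finite set $U$ and some set $W$ with $|W|<|G|$.
\end{defin}

\subsection{Groups that are not square-covered}
We first show that a thin map survives the addition of finitely many new differences.
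\begin{lem}\label{extension}
Let $K\le H$ be groups and let $f$ be a thin map of $\Cay(K,S)$ with $f(1)=\emptyset$. Let $D$ be a finite inverse-closed subset of $H-K$. Then $f$ extends to a thin map of $\Cay(H,S\cup D)$. Given $y\in H-K$, we may also require $f(y)=yD\cap K$.
\end{lem}
\begin{proof}
Choose a left transversal $R$ of $K$ in $H$ that contains $1$, and also $y$ if $y$ is given. For $r\in R-\{1\}$ and $k\in K$ put
$$f(rk)=rf(k)\cup rkD,$$
with the single exception $f(y)=yD\cap K$. Each $f(v)$ is a finite set of neighbours of $v$.

An edge with difference in $S$ has the form $\{rk_1,rk_2\}$ with $r\in R$ and $k_2\in f(k_1)$. Since $f(1)=\emptyset$, we have $k_1\ne1$. Hence $rk_1\neq y$ and $rk_2\in f(rk_1)$.

An edge $\{v,w\}$ with difference in $D$ has an endpoint outside $K$. If it has an endpoint $v\notin K\cup\{y\}$, then $w\in f(v)$. Otherwise it joins $y$ to an element of $yD\cap K=f(y)$.
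\end{proof}

\begin{prop}\label{greedy}
An uncountable group that is not square-covered has a Cayley graph with a rich thin map. In particular, it is not a B-group.
\end{prop}
\begin{proof}
Let $G$ be such a group and $\kappa=|G|$. List the finite subsets of $G$ as $(U_\alpha)_{\alpha<\kappa}$, each occurring $\kappa$ times. We construct increasing sequences of subgroups $K_\alpha$ with $|K_\alpha|\le|\alpha|+\aleph_0$, of inverse-closed sets $S_\alpha\subseteq K_\alpha-\{1\}$, and of thin maps $f_\alpha$ of $\Cay(K_\alpha,S_\alpha)$. We start from $K_0=\{1\}$, $S_0=\emptyset$ and $f_0(1)=\emptyset$, and take unions at limit stages.

Suppose that stage $\alpha$ is complete, and put $K=\langle K_\alpha,U_\alpha\rangle$. By Lemma \ref{extension} with $D=\emptyset$, we can extend $f_\alpha$ to a thin map of $\Cay(K,S_\alpha)$. Since $|K|<\kappa$ and $G$ is not square-covered, there is an element
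$$y\notin (U_\alpha\cup\{1\})\sqrt K.$$
Thus $y\notin K$, and $(u^{-1}y)^2\notin K$ for all $u\in U_\alpha$. Put
$$D=\{u^{-1}y,\ y^{-1}u: u\in U_\alpha\},\qquad K_{\alpha+1}=\langle K,y\rangle,\qquad S_{\alpha+1}=S_\alpha\cup D.$$
The set $D$ is disjoint from $K$. The set $yD$ consists of the elements $u$ and $yu^{-1}y=u(u^{-1}y)^2$ with $u\in U_\alpha$, so $yD\cap K=U_\alpha$. Lemma \ref{extension} now gives $f_{\alpha+1}$ with $f_{\alpha+1}(y)=U_\alpha$.

The union of the $K_\alpha$ is $G$, and the union of the $f_\alpha$ is a thin map of $\Cay(G,\bigcup_\alpha S_\alpha)$. It is rich because the elements $y$ chosen at different stages are distinct. The last assertion follows from Proposition \ref{homogeneous}.
\end{proof}

\subsection{The structure of square-covered groups}
We use two theorems of B. H. Neumann \cite{N1,N2}. The first says that a group whose conjugacy classes have bounded finite size has a finite derived subgroup. The second is the case of finite $m$ in the following lemma.
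\begin{lem}\label{cosets}
Let $m$ be a cardinal. If a group $G$ is the union of at most $m$ right cosets of subgroups taken from a finite list $H_1,\dots,H_n$, then some $H_i$ has index at most $m$.
\end{lem}
\begin{proof}
For infinite $m$ we use induction on $n$, the case $n=1$ being clear. If $|G:H_n|>m$, some right coset of $H_n$ is not used in the covering, so it is covered by $m$ cosets of $H_1,\dots,H_{n-1}$. By translation, the same holds for every right coset of $H_n$. Hence $G$ is covered by $m\cdot m=m$ cosets of $H_1,\dots,H_{n-1}$.
\end{proof}

The link between squares and centralizers in the next lemma was also exploited by Leemann and de la Salle \cite{LS}, who treated two translates in finitely generated groups.
\begin{lem}\label{classes}
Let $G=U\sqrt W$ with $|U|=n$ finite, and put $m=n^2(n+1)|W|^2$. Let $P$ be the set of elements of $G$ with at most $m$ conjugates. Then $G=PE$ for some set $E$ with $|E|\le n$.
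\end{lem}
\begin{proof}
Take $g_0,\dots,g_n\in G$. For every $x\in G$ there are $i\neq j$ and $u\in U$ such that both $a=u^{-1}g_i^{-1}x$ and $c=u^{-1}g_j^{-1}x$ lie in $\sqrt W$. Then
$$x^{-1}(g_ig_j^{-1})x=a^{-1}c=a^{-2}(ac^{-1})c^2\in W^{-1}(u^{-1}g_i^{-1}g_ju)W.$$
For fixed $i,j,u$, this confines $x$ to at most $|W|^2$ right cosets of $C_G(g_ig_j^{-1})$. So $G$ is covered by at most $m$ right cosets of these centralizers. By Lemma \ref{cosets}, $g_ig_j^{-1}\in P$ for some $i\ne j$.

It follows that a set in which no quotient of two distinct elements lies in $P$ has at most $n$ elements. As $P$ is inverse-closed and contains $1$, a maximal such set $E$ satisfies $G=PE$.
\end{proof}

\begin{prop}\label{structure}
Let $G=U\sqrt W$ with $U$ finite. Then $G$ has a normal subgroup $N$ of finite index such that $N'$ is finite if $W$ is finite, and $|N'|\le|W|$ if $W$ is infinite.
\end{prop}
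\begin{proof}
Let $m$, $P$ and $E$ be as in Lemma \ref{classes}.

CASE 1: $W$ is finite. The elements with finitely many conjugates form a normal subgroup $N$. It contains $P$, so it has finite index and $N=P(E\cap N)$. Hence the conjugacy classes in $N$ have bounded size, and $N'$ is finite.

CASE 2: $W$ is infinite. Now $m=|W|$, so $P$ is a normal subgroup, and it has finite index. Put $K=\langle W\rangle$ and let $F$ be the normal closure of $K\cap P$ in $G$. Then $|F|\le|W|$, and the image of $K$ in $G/F$ is finite. By CASE 1, $G/F$ has a normal subgroup $N/F$ of finite index with finite derived subgroup. Therefore $|N'|\le|W|$.
\end{proof}
Propositions \ref{greedy} and \ref{structure} prove part 1) of Proposition \ref{main}.

\subsection{Chains of subgroups}
For part 2) we use a chain of subgroups to turn $G$ into an ultrametric space with many similarities. The resulting structures are tree-like, in the spirit of Covington's N-free graph \cite{Cov}.
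\begin{defin}
Let $K\le H$ be groups, $L$ a linear order and $\lambda$ an infinite cardinal. An $(L,\lambda)$-basis of $H$ over $K$ is a family $(R_\ell)_{\ell\in L}$ of subsets of $H$, each of cardinality $\lambda$ and containing $1$, such that:
\begin{itemize}
\item every left coset of $K$ in $H$ can be written as $r_1\cdots r_nK$ for a unique choice of $n\geq 0$, $\ell_1>\dots>\ell_n$ and $r_i\in R_{\ell_i}-\{1\}$;
\item for every initial segment $J$ of $L$, the union $H_J$ of the cosets with all $\ell_i\in J$ is a subgroup.
\end{itemize}
\end{defin}
If $|H:K|=\lambda$, a left transversal containing $1$ is a basis indexed by one point. If $H=\bigoplus_{\ell\in L}A_\ell$ is abelian and $|A_\ell|=\lambda$ for all $\ell$, the summands form a basis over $\{1\}$.

Bases can be concatenated. Let $(H_\alpha)_{\alpha\le\delta}$ be an ascending chain of groups, continuous at limit ordinals, in which $H_{\alpha+1}$ has an $(L_\alpha,\lambda)$-basis over $H_\alpha$. Together these form a $(\sum_{\alpha<\delta}L_\alpha,\lambda)$-basis of $H_\delta$ over $H_0$. Indeed, an element outside $H_0$ lies in a unique set $H_{\alpha+1}-H_\alpha$. Its coset of $H_\alpha$ determines its factors indexed by $L_\alpha$, and induction on $\alpha$ applies to what is left. The subgroups $H_J$ are those given by the individual bases, together with the $H_\alpha$.

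\begin{lem}\label{tree}
Let $G$ have an $(L,\lambda)$-basis over $\{1\}$. Suppose that a group $\Lambda$ of automorphisms of $L$ has at least two orbits, and that every orbit is unbounded above. Then $G$ is not a B-group.
\end{lem}
\begin{proof}
Identify each $R_\ell$ with $\lambda$, so that $1$ corresponds to $0$. The basis then identifies $G$ with the set of finitely supported functions $L\to\lambda$, and the identity with the zero function. For $x\ne y$, let $d(x,y)$ be the largest $\ell$ at which they differ. For an initial segment $J$, the coset $xH_J$ consists of the functions that agree with $x$ outside $J$. So $d(x,y)\in J$ if and only if $x^{-1}y\in H_J$, and left translations preserve $d$.

Let $X$ be the group of permutations $\pi$ of $G$ for which some $\sigma\in\Lambda$ satisfies
$$d(\pi x,\pi y)=\sigma(d(x,y))\quad\text{for all }x\neq y.$$
It contains the left translations and the maps $x\mapsto x\circ\sigma^{-1}$ with $\sigma\in\Lambda$. It preserves the $\Lambda$-orbit of $d(x,y)$, so it is not doubly transitive.

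We claim that any two ordered pairs at the same distance $\ell$ lie in one orbit of $X$. After translating, we may take the pairs to be $(1,y)$ and $(1,z)$. Permuting the nonzero values of the coordinate $\ell$, we may assume $y(\ell)=z(\ell)$. Let $Z$ be the set of functions that agree with $y$ at all $k\geq\ell$. Define $\pi$ to be the identity outside $Z$, and inside $Z$ to interchange the values $y(k)$ and $z(k)$ in each coordinate $k<\ell$. Only finitely many coordinates are affected. This permutation preserves $d$, fixes $1$ and sends $y$ to $z$, which proves the claim.

Now let $\equiv$ be an $X$-invariant equivalence relation containing a pair at distance $\ell$. By the claim, it contains all pairs at distance $\sigma(\ell)$, for every $\sigma\in\Lambda$. Given $x,y\in G$, choose $\sigma(\ell)$ above both their supports, and $w$ with support $\{\sigma(\ell)\}$. Then $x\equiv w\equiv y$. Hence $X$ is primitive.
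\end{proof}

We need an order of cofinality $\lambda^+$ to which this lemma applies. We write $T\cdot I$ for the ordered sum of copies of $T$ indexed by $I$, and $\omega^*$ for the order of the negative integers.
\begin{lem}\label{order}
For every infinite cardinal $\lambda$ there is a linear order $T$ of cardinality $\lambda$, with a greatest element, such that every orbit of the automorphism group of $T\cdot(\omega^*+\lambda^+)$ is unbounded above.
\end{lem}
\begin{proof}
Let $T$ be the set of sequences $\omega\to\lambda+1$ that are eventually equal to $\lambda$, ordered lexicographically. It has cardinality $\lambda$ and a greatest element. Splitting off the first coordinate gives $T\cong T\cdot(\lambda+1)$. We claim that
$$T\cdot(\alpha+1)\cong T\quad\text{for all }\alpha<\lambda^+.$$
By Lindenbaum's theorem (see \cite[Chapter 1]{R}), two linear orders are isomorphic if the first is isomorphic to an initial segment of the second, and the second to a final segment of the first. This gives the claim for $\alpha\le\lambda$, and in particular $T+T\cong T$.

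For larger $\alpha$ we use induction. The successor step follows from $T+T\cong T$. If $\alpha$ is a limit of cofinality $\theta$, then $\theta\le\lambda$, and $\alpha$ is an ordered sum of $\theta$ successor ordinals smaller than $\alpha$. Hence $T\cdot\alpha\cong T\cdot\theta$, and $T\cdot(\alpha+1)\cong T\cdot(\theta+1)\cong T$. This proves the claim.

Cut $T\cdot(\omega^*+\lambda^+)$ just below the copy of $T$ with index $i$, where $i$ lies in $\omega^*$ or is a successor ordinal. By the claim, the lower part is isomorphic to $T\cdot\omega^*$. The upper part is isomorphic to $T\cdot\lambda^+$. So any such cut can be mapped to any other by an automorphism. These cuts are unbounded in both directions, and the lemma follows.
\end{proof}

\begin{lem}\label{modules}
Let a finite group $Q$ act on an abelian group $B$ of uncountable cardinality $\kappa$. Let $C$ be a submodule with $|C|<\kappa$, and $Y$ a subgroup with $|Y|=\kappa$. Then there are nonzero elements $b_\xi\in Y$, for $\xi<\kappa$, such that the sum of $C$ and of the submodules generated by the individual $b_\xi$ is direct.
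\end{lem}
\begin{proof}
At stage $\xi$, let $M$ be the submodule generated by $C$ and the elements already chosen. Embed $M$ in a divisible abelian group $D$ with $|D|\le|M|+\aleph_0<\kappa$, and extend the embedding to a homomorphism $\varphi:B\to D$. The submodule $\bigcap_{q\in Q}q(\ker\varphi)$ meets $M$ trivially and has index less than $\kappa$. So it contains a nonzero element $b_\xi$ of $Y$.
\end{proof}
For trivial $Q$, this is the familiar fact that an uncountable abelian group $A$ contains a direct sum of $|A|$ nontrivial cyclic groups.

\begin{proof}[Proof of Proposition \ref{main}, part 2)]
Let $N$ be as in part 1). Suppose that $A\le G$ is a direct sum of $\lambda$ nontrivial cyclic groups, where $\lambda=\kappa$ or $\lambda^+=\kappa$. We construct a basis that contradicts Lemma \ref{tree}.

Let $Q_0$ be the subgroup generated by a transversal of $N$, and put $F=N'(Q_0\cap N)$. Both $N$ and $Q_0$ normalize $F$, so $F$ is normal in $G$, and $|F|<\kappa$. Moreover
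$$G/F=B\rtimes Q,$$
where $B=N/F$ is abelian of cardinality $\kappa$ and $Q=Q_0F/F$ is finite. For a submodule $C$ of $B$, let $\widehat C$ be the preimage of $CQ$ in $G$. The map $C\mapsto\widehat C$ preserves inclusions, indices and unions of chains. If $M=C\oplus\bigoplus_{\ell\in L}E_\ell$ is a direct sum of submodules with $|E_\ell|=\lambda$, then lifting the $E_\ell$ to $N$, with $0$ lifted to $1$, gives an $(L,\lambda)$-basis of $\widehat M$ over $\widehat C$.

CASE 1: $\lambda=\kappa$. Apply Lemma \ref{modules} with $C=0$ and with $Y$ the image of $A\cap N$ in $B$. Let $a_\xi\in A\cap N$ be a preimage of $b_\xi$. Partition $\kappa$ into sets $I_0,I_1,\dots$ of cardinality $\kappa$, and let $P_n$ be the submodule generated by the $b_\xi$ with $\xi\in I_n$. Embed each $P_n$ in a divisible abelian group $D_n$, and extend the inclusion $\bigoplus P_n\to\bigoplus D_n$ to a homomorphism $\varphi:B\to\bigoplus D_n$. The sets
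$$C_n=\{b\in B:\ \varphi(qb)\in D_0\oplus\dots\oplus D_n\text{ for all }q\in Q\}$$
form an ascending chain of submodules with union $B$. Since $P_n\le C_n$ and $P_{n+1}\cap C_n=0$, we have $|\widehat C_{n+1}:\widehat C_n|=\kappa$.

The $a_\xi$ with $\xi\in I_0$ generate an abelian subgroup of $\widehat C_0$ of cardinality $\kappa$. This subgroup contains a direct sum $\bigoplus_{n\le0}A_n$ with $|A_n|=\kappa$ for all $n$. The subgroup $\bigoplus_{n<0}A_n$ has an $(\omega^*,\kappa)$-basis over $\{1\}$, and has index $\kappa$ in $\widehat C_0$. By concatenation, $G$ has a $(\mathbb Z,\kappa)$-basis over $\{1\}$. Lemma \ref{tree} applies with $\Lambda$ the group of even shifts.

CASE 2: $\lambda^+=\kappa$. Take $T$ from Lemma \ref{order}, and obtain $T_2$ from $T$ by replacing each point with two consecutive points. The automorphism group $\Lambda$ of $T\cdot(\omega^*+\lambda^+)$ acts on
$$L=T_2\cdot(\omega^*+\lambda^+).$$
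It never maps the lower point of a pair to an upper point, and all its orbits are unbounded above. So it suffices to find an $(L,\lambda)$-basis of $G$ over $\{1\}$.

Regroup the summands of $A$ as $A=\bigoplus_{\ell\in T_2\cdot\omega^*}A_\ell$ with $|A_\ell|=\lambda$. Choose a submodule $C_0$ with $|C_0|\le\lambda$ and $A\le\widehat C_0$. Since $|F|\le\lambda$, we have $|\widehat C_0|=\lambda$. The order $T_2\cdot\omega^*$ has a greatest element, and the sum of the $A_\ell$ over the other indices has index $\lambda$ in $\widehat C_0$. Hence $\widehat C_0$ has a $(T_2\cdot\omega^*,\lambda)$-basis over $\{1\}$.

List $B$ as $(c_\alpha)_{\alpha<\lambda^+}$. We extend $C_0$ to a continuous chain $(C_\alpha)_{\alpha<\lambda^+}$ of submodules of cardinality at most $\lambda$. Given $C_\alpha$, Lemma \ref{modules} provides submodules $E_\ell$ of cardinality $\lambda$, for $\ell\in T_2$, such that the sum $C_\alpha\oplus\bigoplus_\ell E_\ell$ is direct. Let $C_{\alpha+1}$ be the submodule generated by this sum and $c_\alpha$. If we omit the summand indexed by the greatest element of $T_2$, the remaining sum has index $\lambda$ in $C_{\alpha+1}$. Hence $\widehat C_{\alpha+1}$ has a $(T_2,\lambda)$-basis over $\widehat C_\alpha$. The union of the $\widehat C_\alpha$ is $G$, so concatenation gives the required basis.
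\end{proof}

\subsection{Nonexistence of uncountable B-groups}
The two parts of Proposition \ref{main} work against each other, because a small derived subgroup forces large abelian subgroups. The first part of the next lemma is a standard centralizer argument (compare \cite{FLM}).
\begin{lem}\label{abelian}
Let $H$ be an infinite group.
\begin{itemize}
\item[1)] If $\lambda\le|H|$ is an infinite cardinal and $|H'|^\rho<|H|$ for all $\rho<\lambda$, then $H$ has an abelian subgroup of cardinality $\lambda$.
\item[2)] If $H$ is uncountable and $H'$ is countable, then $H$ contains a direct sum of $\aleph_0$ nontrivial cyclic groups.
\end{itemize}
\end{lem}
\begin{proof}
Each element of $H$ has at most $|H'|$ conjugates, so the centralizer of $\rho$ elements has index at most $|H'|^\rho$.

1) The centralizer of fewer than $\lambda$ elements has cardinality $|H|$. We can therefore choose distinct elements $a_\xi$, for $\xi<\lambda$, each commuting with the earlier ones.

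2) The group $H/H'$ contains a direct sum of uncountably many nontrivial cyclic groups. Passing to subgroups and discarding summands, we may assume that they are all isomorphic to one group $Z$ of prime or infinite order. Choose $a_0,a_1,\dots$ in $H$ so that $a_n$ commutes with the earlier elements, and its image is a nonzero element of this direct sum whose support avoids the supports of the earlier images. This is possible because the preimage of the sum of the unused summands is uncountable, while the centralizer of $a_0,\dots,a_{n-1}$ has countable index.

The group $A=\langle a_0,a_1,\dots\rangle$ is abelian. If it contained no infinite direct sum of nontrivial cyclic groups, it would have finite rank $d$ in the sense of \cite[\S16]{F}. Its finitely generated subgroups would then be generated by $d$ elements. But $\langle a_0,\dots,a_d\rangle$ maps onto $Z^{d+1}$.
\end{proof}

\begin{thm}\label{ZFC}
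There is no B-group of cardinality $\kappa$ in any of the following cases:
\begin{itemize}
\item[1)] $\kappa=\aleph_1$;
\item[2)] $\kappa=\lambda^+$, where $\lambda$ is uncountable and $\lambda^{<\lambda}=\lambda$;
\item[3)] $\kappa$ is an uncountable strong limit cardinal.
\end{itemize}
\end{thm}
\begin{proof}
Suppose that $G$ is such a B-group, and let $N$ be given by Proposition \ref{main}(1). In the first case, Lemma \ref{abelian}(2) applied to $N$ contradicts Proposition \ref{main}(2).

In the second case $|N'|^\rho\le\lambda^\rho\le\lambda<\kappa$ for all $\rho<\lambda$, so $N$ has an abelian subgroup of cardinality $\lambda$. In the third case $|N'|^\rho<\kappa$ for all $\rho<\kappa$, so $N$ has an abelian subgroup of cardinality $\kappa$. By the remark after Lemma \ref{modules}, both conclusions contradict Proposition \ref{main}(2).
\end{proof}

Some classes of groups are excluded in all uncountable cardinalities.
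\begin{cor}
No uncountable B-group is simple, or linear over a field.
\end{cor}
\begin{proof}
Let $G$ be an uncountable B-group and let $N$ be as in Proposition \ref{main}(1). If $G$ were simple, we would have $N=G$ and $G'=1$, which is absurd.

A linear group satisfies the minimal condition on centralizers. If $G$ is linear, choose a finite set $E$ of commuting elements of $N$ with $C_N(E)$ minimal. Adding an element of $C_N(E)$ to $E$ does not change the centralizer, so $C_N(E)$ is abelian. Its index in $N$ is at most $|N'|^{|E|}<|G|$, which contradicts Proposition \ref{main}(2).
\end{proof}

\begin{thm}\label{GCH}
Assume GCH.
\begin{itemize}
\item[1)] The cardinality of an uncountable B-group is the successor of a singular cardinal. In particular, there is no B-group $G$ with $\aleph_1\le|G|\le\aleph_\omega$.
\item[2)] An infinite B-group is countable if and only if it is virtually soluble.
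\end{itemize}
\end{thm}
\begin{proof}
1) Under GCH every limit cardinal is a strong limit, and $\lambda^{<\lambda}=\lambda$ for every regular $\lambda$. So Theorem \ref{ZFC} covers all the other uncountable cardinals.

2) Suppose that $G$ is an uncountable, virtually soluble B-group. By 1), $|G|=\lambda^+$ with $\lambda$ singular, and hence a strong limit. In the derived series of a soluble subgroup of finite index, let $H$ be the last term of cardinality at least $\lambda$. Then $|H'|<\lambda$, so Lemma \ref{abelian}(1) gives an abelian subgroup of cardinality $\lambda$. This contradicts Proposition \ref{main}(2).

Conversely, let $G$ be a countably infinite B-group. By the theorem of Cameron and Johnson quoted in the introduction, $G=U\sqrt W$ with $U$ and $W$ finite. By Proposition \ref{structure}, $G$ has a subgroup $N$ of finite index with $N'$ finite. Then $C_N(N')$ has finite index and is nilpotent of class at most two.
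\end{proof}
The last paragraph concerns countable groups only and does not use GCH. It may overlap with the structural restrictions in the later version of \cite{S}, whose text we have not consulted. We claim no priority for it, nor for CASE 1 of Proposition \ref{structure}.

By Theorem \ref{ZFC}, the continuum hypothesis excludes B-groups of cardinality $\aleph_2$. The first cases that our methods do not decide are the following.
\begin{prob}
Is it consistent that there is a B-group of cardinality $\aleph_2$? Under GCH, is there one of cardinality $\aleph_{\omega+1}$?
\end{prob}

\section{Infinite CI-groups}
We now turn to Problem \ref{CIproblem}, starting from the following reduction.
\begin{thm}[Morris \cite{M}]\label{Morris}
An infinite CI-group is a torsion group that is not locally finite.
\end{thm}
Recall that the random graph $R$ is the unique countable graph in which, for any two disjoint finite sets of vertices, some further vertex is adjacent to all of the first set and to none of the second. The category argument in the next proof is that of Cameron and Johnson \cite{CJ}; Proposition \ref{structure} is what makes it applicable.
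\begin{lem}\label{many}
Let $H$ be an infinite, finitely generated torsion group. Then $\Cay(H,S)\cong R$ for uncountably many sets $S$.
\end{lem}
\begin{proof}
If $H$ were square-covered, it would have a subgroup $N$ of finite index with $N'$ finite. The abelian torsion group $N/N'$ would be finitely generated and hence finite, so $H$ would be finite. Thus $H$ is not square-covered.

The inverse-closed subsets of $H-\{1\}$ form a Cantor space. Fix disjoint finite sets $U_1,U_2\subseteq H$ with nonempty union $U$. Let $\mathcal O$ be the open set of those $S$ for which some vertex outside $U$ is adjacent to all of $U_1$ and to none of $U_2$. To see that $\mathcal O$ is dense, suppose that membership in $S$ has been prescribed on a finite inverse-closed set $E$. Choose $y\notin U\sqrt W$, where
$$W=\{e^2:e\in E\}\cup\{u^{-1}v:u,v\in U\}.$$
The differences $u^{-1}y$ with $u\in U$ are distinct and lie outside $E\cup\{1\}$. No two of them are inverse to each other, since $u^{-1}y=y^{-1}v$ would give $(u^{-1}y)^2=u^{-1}v$. So we are free to put $(u^{-1}y)^{\pm1}$ in $S$ exactly when $u\in U_1$.

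By the Baire category theorem, the intersection of the countably many sets $\mathcal O$ is comeagre, and hence uncountable.
\end{proof}

\begin{thm}
No infinite group is a CI-group.
\end{thm}
\begin{proof}
Suppose that $G$ is an infinite CI-group. By Theorem \ref{Morris}, it has an infinite, finitely generated torsion subgroup $H$. Let $\mathcal S$ be the uncountable family of subsets of $H$ given by Lemma \ref{many}. Since $R$ is connected, every $S\in\mathcal S$ generates $H$, and $\Cay(G,S)$ is the disjoint union of $|G:H|$ copies of $R$. These Cayley graphs are all isomorphic, so any member of $\mathcal S$ is mapped to any other by an automorphism of $G$. Such an automorphism maps $H$ onto itself. Therefore $\mathcal S$ lies in one orbit of $\Aut(H)$. But $\Aut(H)$ is countable, because $H$ is finitely generated.
\end{proof}
A group with the corresponding property for Cayley digraphs (a DCI-group) is in particular a CI-group. So there is no infinite DCI-group either.

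\end{document}
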